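\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage{framed}
\usepackage{tcolorbox}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=RoyalBlue,citecolor=OliveGreen]{hyperref}
\definecolor{shadecolor}{HTML}{E0E0E0}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtcolorbox{algorithm}[1]{adjusted title={#1},fonttitle=\bfseries,beforeafter skip=12pt}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\title{A Simple $8$-Competitive Algorithm for Mixture-of-Experts Serving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    In Mixture-of-Experts (MoE) Serving, $m$ experts with changing workloads share $k$ spare GPUs, and an algorithm pays for the latency of the slowest expert and for the GPUs it reassigns.
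    Huang, Lou, and Xiao gave a polynomial-time $O(\sqrt{\log k})$-competitive online algorithm and a constant-factor offline approximation.
    Later work reached constant competitive ratios, again by solving a fractional problem and rounding its solution.
    We give a short, self-contained proof of a stronger statement: a deterministic polynomial-time online algorithm pays at most $8$ times the optimum, with no additive term.
    The algorithm keeps one counter per expert, and the analysis uses one potential function.
\end{abstract}

\section{Introduction}

A Mixture-of-Experts (MoE) language model sends each token to a small subset of its expert networks~\cite{Shazeer}.
Some experts receive far more tokens than others, so deployments such as that of DeepSeek-V3 keep extra copies of the busy ones and revise this choice as the traffic changes~\cite{DeepSeek}.
Each revision takes work, because an expert's weights must be loaded onto its new GPU.

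\subsection{MoE Serving Problem}

Huang, Lou, and Xiao~\cite{HLX} turned this trade-off into an online problem.
Each of $m$ experts owns one GPU, and $k$ spare GPUs can be moved among them.
In every step, the algorithm sees the workloads and then places the spare GPUs.
It pays the largest workload per GPU of any expert, plus the $L_1$ distance from the previous placement.

Their main theorem~\cite[Theorem~4.1]{HLX} has two parts: the problem has a polynomial-time $O(\sqrt{\log k})$-competitive online algorithm, and a polynomial-time $O(1)$-approximation.
The proof goes through a convex relaxation, its Fenchel dual, an entropy-regularized update, and randomized rounding.

\subsection{Algorithm and Analysis}

We obtain both parts from one elementary algorithm.

\begin{snugshade}
    \noindent{\bfseries MoE Serving Results}
    \begin{itemize}[topsep=4pt,itemsep=2pt]
        \item A deterministic online algorithm satisfies $\ALG \le 8 \cdot \OPT$ on every instance, using $O(mk)$ arithmetic operations per step.
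        \item Run offline, the same algorithm is a polynomial-time $8$-approximation.
    \end{itemize}
\end{snugshade}

The algorithm plans as if it had $2k$ spare GPUs and deploys half of the plan, which at most doubles the latency.
The plan is a vector of counters.
In each step, the algorithm raises the counters of the slowest experts until the amount added is comparable to the remaining latency.
When the counters sum to $2k$, it resets them all to zero.

The analysis rests on one observation.
If the plan has higher latency than the optimal schedule, then the plan's slowest expert has fewer GPUs than it does in that schedule.
So a counter can climb above the optimal allocation only while the optimum is paying at least as much latency as the plan.
On the other hand, counters that sum to $2k$ exceed the optimal allocation by at least $k$ in total.
The optimum therefore pays $\Omega(k)$ per reset.

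No rounding theorem is needed.
Counters only grow between resets, so their integer parts cannot oscillate, and it is enough to round down.
We also never build a dual solution, which is why the $\Omega(\sqrt{\log k})$ barrier for the online dual problem~\cite[Theorem~5.1]{HLX} does not apply.

\subsection{Further Related Work}

\paragraph{Constant Ratios for MoE Serving.}
The closest works are two follow-ups to~\cite{HLX}, and a constant ratio is already known from them.
Vergeres~\cite{Vergeres} gave a $16$-competitive balanced-descent algorithm for the fractional relaxation, which the rounding of~\cite{HLX} turns into a randomized $48$-competitive algorithm.
(We know this work only from the account in~\cite{DAmbrosio}.)
D'Ambrosio~\cite{DAmbrosio} gave a deterministic $O(1)$-competitive algorithm with an additive $O(k)$ term.
That proof approximates the latency by tangents, invokes the positive body chasing theorem of Bhattacharya, Buchbinder, Levin, and Saranurak~\cite{BBLS}, and finishes with a deterministic rounding theorem.
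It does not claim polynomial running time, and leaves sharper constants and bit complexity open.

We borrow from these papers the idea of planning with $2k$ GPUs and halving~\cite{DAmbrosio}.
The smoothness of the latency that justifies it, and the rule of moving a GPU only to meet a lower bound, both appear in~\cite{HLX}.

\paragraph{Paging and Rent-or-Buy.}
Paging has a constant competitive ratio when the online cache is twice as large as the offline one~\cite{ST}, and even the rule Flush-When-Full~\cite{KMRS} achieves this; see~\cite{Young}.
Our algorithm is modeled on that rule, and our potential is the analogue of counting the pages held online but not offline.
Counters that postpone a purchase until enough cost has accumulated go back to snoopy caching~\cite{KMRS}.
Bienkowski et al.~\cite{Tree} combined such counters with flushing in online tree caching.

\paragraph{Balancing Movement and Service Costs.}
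Our stopping rule moves until the distance traveled is proportional to the remaining service cost.
This principle comes from smoothed online convex optimization~\cite{Bansal,CGW}.

\section{Preliminaries}

\paragraph{Notation.}
We write $[m] = \{1,\dots,m\}$ and $a_+ = \max\{a,0\}$.
Floors of vectors and inequalities between vectors are taken coordinate by coordinate.

\paragraph{Dynamic Model.}
We use the model of~\cite{HLX}, with $m \ge 1$ experts and $n = m+k$ GPUs, where $k \ge 1$.
A \emph{configuration} is a vector $x \in \Z_{\ge 0}^m$ with $\|x\|_1 = k$; it gives $1+x_i$ GPUs to expert $i$.
An instance of \emph{Dynamic MoE Serving} consists of an initial configuration $x_0$ and workloads $r_1,\dots,r_T \in \R_{\ge 0}^m$.
For any $u \in \Z_{\ge 0}^m$, whatever its sum, the \emph{latency} of $u$ at step $t$ is:
\[
    f_t(u) ~=~ \max_{i \in [m]} \frac{r_{t,i}}{1+u_i} ~.
\]
An expert attaining this maximum is a \emph{bottleneck} of $u$.
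A schedule of configurations $x_1,\dots,x_T$ pays a latency cost and a reconfiguration cost in each step, for a total of:
\[
    \sum_{t \in [T]} \Big( f_t(x_t) + \|x_t - x_{t-1}\|_1 \Big) ~.
\]
Thus, moving one GPU costs $2$.
An online algorithm must choose $x_t$ knowing only $x_0$ and $r_1,\dots,r_t$.

\paragraph{Approximation and Competitive Ratios.}
We write $\ALG$ for the cost of the algorithm and $\OPT$ for the least cost of any schedule.
The bound $\ALG \le \Gamma \cdot \OPT$ on all instances defines a $\Gamma$-approximation.
A $\Gamma$-competitive online algorithm is further allowed an additive term depending on $m$ and $k$, which we will not need.
As in~\cite{HLX}, running times are measured in terms of $m$ and $n$, together with the length of the workload data.

\medskip

The competitive analysis uses two facts about the latency.

\begin{lemma}
    \label{lem:latency}
    For every step $t$ and all $u, v \in \Z_{\ge 0}^m$:
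    \begin{enumerate}
        \item (Bottleneck) If $f_t(u) > f_t(v)$ and $i$ is a bottleneck of $u$, then $u_i + 1 \le v_i$.
        \item (Halving) If $v \ge \floor{u/2}$, then $f_t(v) \le 2 f_t(u)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    In the first part, $\frac{r_{t,i}}{1+u_i} = f_t(u) > f_t(v) \ge \frac{r_{t,i}}{1+v_i}$ forces $u_i < v_i$, and both are integers.
    In the second part, $1+u_i \le 2(1+\floor{u_i/2}) \le 2(1+v_i)$ for every $i$.
\end{proof}

\section{Dynamic Model}
\label{sec:dynamic}

This section proves the following theorem.

\begin{theorem}
    \label{thm:main}
    Dynamic MoE Serving has a deterministic polynomial-time online algorithm with $\ALG \le 8 \cdot \OPT$ on every instance.
    In particular, it has:
    \begin{enumerate}
        \item A polynomial-time $O(\sqrt{\log k})$-competitive online algorithm; and
        \item A polynomial-time $O(1)$-approximation algorithm.
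    \end{enumerate}
\end{theorem}

Section~\ref{sec:algorithm} describes the algorithm.
Section~\ref{sec:analysis} bounds the growth of its counters by $\OPT$ (Lemma~\ref{lem:counters}), and then bounds its cost by that growth (Lemma~\ref{lem:cost}).

\subsection{Fill-and-Flush Algorithm}
\label{sec:algorithm}

The algorithm keeps a vector of counters $z \in \R_{\ge 0}^m$ with $\|z\|_1 \le 2k$.
The plan mentioned in the introduction is $\floor{z}$.

\begin{algorithm}{Fill-and-Flush Algorithm}
    Start with $z = x_0$. In each step $t \in [T]$:
    \begin{itemize}
        \item \textbf{Fill.} Set $\lambda = 0$. While $2\lambda < f_t(\floor{z})$ and $\|z\|_1 < 2k$, choose a bottleneck $i$ of $\floor{z}$, and increase both $z_i$ and $\lambda$ by:
              \[
                  \delta ~=~ \min \Big\{\, \floor{z_i} + 1 - z_i \,,~~ \tfrac12 f_t(\floor{z}) - \lambda \,,~~ 2k - \|z\|_1 \,\Big\} ~.
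              \]
        \item \textbf{Serve.} If now $\|z\|_1 < 2k$, obtain $x_t$ from $x_{t-1}$ by moving as few GPUs as possible so that $x_t \ge \floor{z/2}$.
        \item \textbf{Flush.} Otherwise, let $x_t$ be a configuration minimizing $f_t$, and reset $z$ to $\mathbf{0}$.
    \end{itemize}
\end{algorithm}

In words, an iteration raises $z_i$ until it reaches the next integer or a loop condition fails.
The former increases $\|\floor{z}\|_1$ by one, so the loop has at most $2k+1$ iterations.
Serving is possible because $\|\floor{z/2}\|_1 \le k$, so the experts above their targets have enough GPUs for those below.
It moves exactly $\sum_i (\floor{z_i/2} - x_{t-1,i})_+$ GPUs.
The routine check of the running time is in Appendix~\ref{app:time}.

\begin{lemma}
    \label{lem:time}
    Fill-and-Flush uses $O(mk)$ arithmetic operations per step.
    For rational workloads, all numbers it computes have polynomial bit length.
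\end{lemma}

\subsection{Competitive Analysis}
\label{sec:analysis}

Call each step a \emph{serve step} or a \emph{flush step}, according to the branch taken.
Let $R$ be the number of flush steps.
Let $\lambda_t$ be the final value of $\lambda$ in step $t$, so that $\Lambda = \sum_{t \in [T]} \lambda_t$ is the total amount ever added to the counters.
Fix an optimal schedule $x^\star_1, \dots, x^\star_T$, and let $x^\star_0 = x_0$.

\begin{lemma}
    \label{lem:counters}
    We have $2kR \le \OPT$ and $\Lambda \le \OPT$.
\end{lemma}

\begin{proof}
    Let $x^\star$ denote the current configuration of the optimal schedule, and consider the potential:
    \[
        \Phi ~=~ \sum_{i \in [m]} (z_i - x^\star_i)_+ ~\ge~ \|z\|_1 - k ~.
    \]
    Initially $\Phi = 0$.
    In step $t$, we let the optimal schedule move first, and then run the algorithm.
    Three kinds of events can change $\Phi$.

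    \medskip\noindent
    \emph{(Optimal Move)~}
    Changing $x^\star$ from $x^\star_{t-1}$ to $x^\star_t$ raises $\Phi$ by at most $\sum_i (x^\star_{t-1,i} - x^\star_{t,i})_+$.
    This equals $\frac12 \|x^\star_t - x^\star_{t-1}\|_1$, as the two vectors have the same sum.

    \medskip\noindent
    \emph{(Fill)~}
    If an iteration starts with $f_t(\floor{z}) > f_t(x^\star_t)$, then its bottleneck satisfies $\floor{z_i} + 1 \le x^\star_{t,i}$ by Lemma~\ref{lem:latency}.
    By the first term in $\delta$, the counter $z_i$ stays at most $x^\star_{t,i}$, and $\Phi$ does not change.
    Every other iteration starts with $f_t(\floor{z}) \le f_t(x^\star_t)$, so by the second term in $\delta$ it ends with $\lambda \le \frac12 f_t(x^\star_t)$.
    Since $\lambda$ is the running total of the step's increments, these iterations together raise $\Phi$ by at most $\frac12 f_t(x^\star_t)$.

    \medskip\noindent
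    \emph{(Flush)~}
    Just before a flush, $\|z\|_1 = 2k$ and hence $\Phi \ge k$.
    Just after it, $\Phi = 0$.

    \medskip
    Over the whole instance, $\Phi$ thus gains at most $\frac12 \OPT$ and loses at least $kR$.
    Its final value satisfies:
    \begin{equation}
        \label{eqn:potential}
        kR + \Phi_{\mathrm{end}} ~\le~ \tfrac12 \OPT ~.
    \end{equation}
    As $\Phi_{\mathrm{end}} \ge 0$, this gives the first claim.
    For the second, the sum of the counters starts at $k$, gains $\Lambda$, loses $2kR$, and ends at no more than $k + \Phi_{\mathrm{end}}$.
    Hence $\Lambda \le 2kR + \Phi_{\mathrm{end}} \le \OPT$ by~\eqref{eqn:potential}.
\end{proof}

\begin{lemma}
    \label{lem:cost}
    We have $\ALG \le 6\Lambda + 2kR + \OPT$.
\end{lemma}

\begin{proof}
    \emph{(Flush Steps)~}
    A flush step has latency at most $f_t(x^\star_t)$ and reconfiguration cost at most $2k$.
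    Together, these steps cost at most $\OPT + 2kR$.

    \medskip\noindent
    \emph{(Latency of Serve Steps)~}
    In a serve step, the loop ends because $f_t(\floor{z}) \le 2\lambda_t$.
    Since $x_t \ge \floor{z/2} = \floor{\floor{z}/2}$, Lemma~\ref{lem:latency} gives $f_t(x_t) \le 4\lambda_t$.
    These latencies sum to at most $4\Lambda$.

    \medskip\noindent
    \emph{(Reconfiguration in Serve Steps)~}
    Let $z' \le z$ be the counters at the start and at the end of a serve step $t$.
    We have $x_{t-1} \ge \floor{z'/2}$: either step $t-1$ was a serve step and enforced this, or it was a flush step and $z' = \mathbf{0}$, or $t = 1$ and $z' = x_0$.
    So the number of GPUs moved is:
    \[
        \sum_{i \in [m]} \big( \floor{z_i/2} - x_{t-1,i} \big)_+
        ~\le~ \sum_{i \in [m]} \big( \floor{z_i/2} - \floor{z'_i/2} \big) ~.
    \]
    The right-hand side counts how often a counter climbs to an even integer during step $t$.
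    Counters are integers at the start and after each flush, and only grow in between.
    Each such event can therefore be charged to the last unit of growth of that counter, and no unit is charged twice.
    Hence the serve steps move at most $\Lambda$ GPUs in total, at a cost of at most $2\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Lemmas~\ref{lem:counters} and~\ref{lem:cost} give $\ALG \le (6+1+1) \cdot \OPT$, and Lemma~\ref{lem:time} gives the running time.
    The first item follows at once.
    Since there is no additive term, running the algorithm on an offline instance gives the second.
\end{proof}

\appendix

\section{Deferred Proof from Section~\ref{sec:dynamic}}
\label{app:time}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
    \emph{(Operations)~}
    Filling takes at most $2k+1$ iterations and serving at most $k$ moves, each with $O(m)$ operations.
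    To minimize $f_t$ in a flush step, start from $\mathbf{0}$ and give the $k$ spare GPUs, one at a time, to a current bottleneck.
    Suppose that the result $x$ had $f_t(x) > f_t(v)$ for some configuration $v$.
    Every intermediate vector has latency at least $f_t(x)$, so by Lemma~\ref{lem:latency} no coordinate is ever raised above its value in $v$.
    Then $x \le v$, and equal sums force $x = v$, a contradiction.

    \medskip\noindent
    \emph{(Bit Length)~}
    If $\delta$ differs from its first term, then $\floor{z}$ is unchanged and a loop condition fails.
    This happens at most once per step.
    By induction, the counters and $\lambda$ are always integer combinations of $1$ and at most one number $r_{s,i}/(2j)$, with $j \in [2k]$, from each step $s$ so far.
    They therefore share a denominator of polynomial bit length, and they lie in $[0,2k]$.
    Every other number is computed from these, the workloads, and integers of size $O(k)$ by a constant number of operations.
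\end{proof}

\begin{thebibliography}{99}

    \bibitem{Bansal}
    N.~Bansal, A.~Gupta, R.~Krishnaswamy, K.~Pruhs, K.~Schewior, and C.~Stein.
    A 2-competitive algorithm for online convex optimization with switching costs.
    In \emph{APPROX}, 2015.

    \bibitem{BBLS}
    S.~Bhattacharya, N.~Buchbinder, R.~Levin, and T.~Saranurak.
    Chasing positive bodies.
    In \emph{FOCS}, 2023. arXiv:2304.01889.

    \bibitem{Tree}
    M.~Bienkowski, J.~Marcinkowski, M.~Pacut, S.~Schmid, and A.~Spyra.
    Online tree caching.
    In \emph{SPAA}, 2017.

    \bibitem{CGW}
    N.~Chen, G.~Goel, and A.~Wierman.
    Smoothed online convex optimization in high dimensions via online balanced descent.
    In \emph{COLT}, 2018. arXiv:1803.10366.

    \bibitem{DAmbrosio}
    I.~D'Ambrosio.
    A deterministic constant-competitive algorithm for dynamic mixture-of-experts serving.
    arXiv:2608.16947, 2026.

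    \bibitem{DeepSeek}
    DeepSeek-AI.
    DeepSeek-V3 technical report.
    arXiv:2412.19437, 2024.

    \bibitem{HLX}
    Z.~Huang, Q.~Lou, and T.~Xiao.
    Mixture-of-experts serving.
    arXiv:2607.17880, 2026.

    \bibitem{KMRS}
    A.~R. Karlin, M.~S. Manasse, L.~Rudolph, and D.~D. Sleator.
    Competitive snoopy caching.
    \emph{Algorithmica}, 3:79--119, 1988.

    \bibitem{Shazeer}
    N.~Shazeer, A.~Mirhoseini, K.~Maziarz, A.~Davis, Q.~Le, G.~Hinton, and J.~Dean.
    Outrageously large neural networks: The sparsely-gated mixture-of-experts layer.
    In \emph{ICLR}, 2017.

    \bibitem{ST}
    D.~D. Sleator and R.~E. Tarjan.
    Amortized efficiency of list update and paging rules.
    \emph{Communications of the ACM}, 28(2):202--208, 1985.

    \bibitem{Vergeres}
    Vergeres.
    Work on Dynamic MoE Serving, 2026, as reported in~\cite{DAmbrosio}.

    \bibitem{Young}
    N.~E. Young.
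    On-line file caching.
    \emph{Algorithmica}, 33:371--383, 2002.

\end{thebibliography}

\end{document}
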